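\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\KP}{\mathbf{KP}}
\newcommand{\KPP}{\mathbf{KP}(\mathcal P)}
\newcommand{\ZFC}{\mathbf{ZFC}}
\newcommand{\ZFCm}{\mathbf{ZFC}^-}
\newcommand{\AC}{\mathbf{AC}}
\newcommand{\WO}{\mathbf{WO}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\PDC}{\mathrm{PDC}}
\newcommand{\GAC}{\mathbf{AC}_{global}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\BB}{\mathbb B}
\newcommand{\res}{{\restriction}}
\newcommand{\prf}{\noindent{\bf Proof}: }

\begin{document}

\title{Global choice is not conservative over\\ set theory without the power set axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
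A global choice function can be added to $\ZFC$ without producing new theorems about sets. For Power Kripke-Platek set theory, Rathjen used ordinal analysis to show that global choice has the same $\Sigma^{\mathcal P}$ consequences as local choice. This paper takes up the question for theories that lack the power set axiom, and answers it in the negative. We exhibit a $\Pi_3$ sentence of the language of set theory that is provable in Kripke-Platek set theory $\KP$ with global choice but is not provable in $\ZFCm$, a theory with full Separation, full Collection and the well-ordering principle. Hence global choice is conservative over no theory between $\KP+\AC$ and $\ZFCm$. The class $\Pi_3$ cannot be replaced by $\Pi_2$.

Neither dependent choice nor a limited supply of power sets repairs the failure. The countermodel can be made to satisfy the scheme of dependent choices up to any prescribed length and to contain any prescribed level of the von Neumann hierarchy.
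\\[2ex]
MSC: 03E25, 03E30, 03E35, 03F25
\end{abstract}

\section{Introduction}

By a classical theorem, global choice is conservative over $\ZFC$. There is a proof by class forcing, published by Felgner \cite{felgner}, and a proof by reflection, due to Gaifman \cite{gaifman}. Both draw on Power Set and on Replacement, and one would like to know whether these axioms are needed. This is of practical interest in proof theory, where weak set theories with a global choice function are used to interpret other systems.

Two cases have been studied, and both retain Power Set. For Power Kripke-Platek set theory $\KPP$, Rathjen \cite{rathjen} showed that global choice adds no proof-theoretic strength and that it yields no $\Sigma^{\mathcal P}$ sentences beyond those of $\KPP+\AC$. Cook and Rathjen \cite{cook} extended this to $\Pi_2^{\mathcal P}$ sentences. For Zermelo set theory, Glazer \cite{glazer} answered a question of Enayat by showing that global choice is not conservative over local choice. Thus Replacement cannot simply be dropped from the classical theorem.

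Here it is shown that Power Set cannot be dropped either, even if all of Collection is kept. Write $\ZFCm$ for $\ZFC$ without Power Set, formulated with Collection and the well-ordering principle, and $\DC_\delta$ for the scheme of dependent choices of length $\delta$.

\begin{theorem}\label{main}
There is a $\Pi_3$ sentence $\theta$ of the language $\{\in\}$ with the following properties.
\begin{itemize}
\item[(i)] $\KP$ with global choice proves $\theta$.
\item[(ii)] {\rm($\ZFC$)} For every ordinal $\alpha$ and every infinite regular cardinal $\mu$, some set-generic extension with the same $V_\alpha$ contains a transitive set $M$ such that $V_\alpha,\mu\in M$ and
$$M\models\ZFCm+\neg\theta+\text{``$\DC_\delta$ for all $\delta<\mu$''}.$$
\end{itemize}
\end{theorem}

It is important that global choice is understood as in \cite{rathjen,glazer}, namely as a choice \emph{function}. For a global \emph{well-ordering}, non-conservativity over $\ZFCm$ is known. A well-ordering selects elements from proper classes and therefore gives dependent choice, which $\ZFCm$ does not prove by a theorem of Friedman, Gitman and Kanovei \cite{fgk} (see also \cite{gm}). A choice function selects only from sets. The obvious way to exploit it, by running through a tree in which each node has a set of successors, gives nothing new in $\omega$ steps, since Collection already gathers such a tree into a set.

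The idea of the present paper is to use trees in which the successors of a node form a \emph{product} $\prod_{n<\omega}a_n$ of sets. A global choice function picks a point of the product one coordinate at a time. Yet without Power Set the product may be a proper class. We arrange this by means of K\"onig's inequality $\lambda^{\aleph_0}>\lambda$ for $\lambda$ of countable cofinality. This has the advantage that the forcing need not add any countable sequences of ground model objects.

The other ingredients have known precursors. Subtrees without long branches serve as supports in Jensen's model for the failure of dependent choice (see \cite[Chapter 8]{jechAC}) and in \cite{fgk}, where Collection is obtained by moving such subtrees apart. Models of $\ZFCm$ that are unions of generic extensions go back to Zarach \cite{zarach}. Our tree is made definable by the almost disjoint coding of Jensen and Solovay \cite{js}, repeated many times in the manner of Harrington \cite{harrington}.

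To fix notation, let $T$ be $\KP$, $\ZFCm$ or one of their extensions considered below. Then $T+\GAC$ has an additional binary relation symbol $\mathsf R$, which may occur in all axiom schemes of $T$ and counts as atomic. It has the further axioms
$$\forall x\,\forall y\,\forall z\,[\mathsf R(x,y)\wedge\mathsf R(x,z)\to y=z],\qquad
\forall x\,[x\neq\emptyset\to\exists y\in x\,\mathsf R(x,y)].$$

\section{Set theories without the power set axiom}

The axioms of $\KP$ are Extensionality, Pair, Union, Infinity, $\Delta_0$-Separation, $\Delta_0$-Collection and Set Induction for all formulae. We use $\Sigma$-Reflection and $\Sigma$-Replacement, both available in $\KP$ \cite[I.4]{barwise}. $\WO$ is the statement that every set is in bijection with an ordinal. $\ZFCm$ is $\KP+\WO$ with Separation and Collection for all formulae. The reasons for preferring this axiomatization to its weaker variants are explained in \cite{ghj}. For us it makes the unprovability result stronger.

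For an ordinal $\delta$, the scheme $\DC_\delta$ says that if $\forall s\,\exists y\,\varphi(s,y)$, then there is a function $f$ on $\delta$ with $\varphi(f\res\xi,f(\xi))$ for all $\xi<\delta$. Here $\varphi$ is any formula and may have parameters. We are interested in a special form of dependent choice.

\begin{deff}\label{pdc}
Let $\varphi(s,a,p)$ be a $\Sigma_1$ formula of the language $\{\in\}$. A {\bf chain} for $\varphi$ and $p$ is a function $s$ on an ordinal such that for every $\xi\in\mathrm{dom}(s)$ there is an $\omega$-sequence $a$ with $\varphi(s\res\xi,a,p)$ for which
$$s(\xi)\text{ is an $\omega$-sequence and }\forall n<\omega\ \ s(\xi)(n)\in a(n).$$
{\bf Dependent choice for products}, $\PDC(\varphi)$, is the following sentence.
\begin{quote}
For all $p$ and all ordinals $\mu$: if for every chain $s$ of length less than $\mu$ there is exactly one $a$ with $\varphi(s,a,p)$, and this $a$ is an $\omega$-sequence of non-empty sets, then there is a chain of length $\mu$.
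\end{quote}
\end{deff}

Over $\KP$, being a chain is a $\Sigma_1$ property. The hypothesis of $\PDC(\varphi)$ is therefore $\Pi_2$ and its conclusion is $\Sigma_1$. So $\PDC(\varphi)$ is equivalent over $\KP$ to a $\Pi_3$ sentence, with which we identify it.

\begin{lem}\label{provable}
$\KP+\GAC\vdash\PDC(\varphi)$ for every $\Sigma_1$ formula $\varphi$.
\end{lem}
\prf Assume the hypothesis for $p$ and $\mu$. Call a chain $s$ of length at most $\mu$ \emph{guided} if for each $\xi\in\mathrm{dom}(s)$ there is an $a$ with $\varphi(s\res\xi,a,p)$ and $\mathsf R(a(n),s(\xi)(n))$ for all $n$. This is a $\Sigma$ property in the language with $\mathsf R$. Since $a$ is unique and $\mathsf R$ is single-valued, induction shows that two guided chains agree on their common domain.

We show by induction on $\eta\le\mu$ that there is a guided chain of length $\eta$. Given a guided chain $s$ of length less than $\mu$, take the corresponding $a$. By $\Delta_0$-Separation, the function $y$ on $\omega$ with $y(n)\in a(n)$ and $\mathsf R(a(n),y(n))$ is a set, and $s^\frown y$ is a guided chain. At a limit $\eta$, the shorter guided chains form a set by $\Sigma$-Replacement, and we take their union. \qed

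\begin{rem}
$\KPP+\AC$ proves $\PDC(\varphi)$ without global choice. Under the hypothesis of $\PDC(\varphi)$, induction on $\eta\le\mu$ with Power Set and $\Sigma^{\mathcal P}$-Replacement shows that the chains of length less than $\eta$ form a set. Hence so do all the factors $a(n)$ that occur, and a choice function on this set can take the place of $\mathsf R$.
\end{rem}

\section{A model in which dependent choice for products fails}

We work in $\ZFC$ and fix $\alpha$ and $\mu$ as in Theorem \ref{main}. Standard facts on forcing are used as in \cite[Chapters 14--16]{jech}. $\Add(\kappa,I)$ is the forcing that adds an $I$-indexed family of Cohen subsets of $\kappa$ with conditions of size less than $\kappa$.

Choose a regular $\kappa>\mu+|V_\alpha|$. Force with $\Add(\kappa,1)$, let $\lambda$ be $\kappa^{+\omega}$ as computed in the extension, and then force with $\Add(\kappa,\lambda)$. Both forcings are ${<}\kappa$-closed, so $V_\alpha$ is unchanged and $\mu$ stays regular. We take the resulting universe as our ground model $V$. Thus
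$$\kappa^{<\kappa}=\kappa,\qquad \lambda=\kappa^{+\omega}\le 2^\kappa .$$

Regard ${}^\kappa2$ and $X={}^\omega({}^\kappa2)$ as groups under coordinatewise addition modulo $2$. In $V$, fix a subgroup $\Gamma$ of ${}^\kappa2$ of size $\lambda$ and put
$$\Delta={}^\omega\Gamma,\qquad T={}^{<\mu}\Delta .$$
Then $\Delta$ is a subgroup of $X$, and K\"onig's theorem gives
\begin{equation}\label{konig}
|\Delta|=\lambda^{\aleph_0}>\lambda .
\end{equation}
In a generic extension, $X$ is to be recomputed, whereas $\Gamma$, $\Delta$ and $T$ always denote these ground model sets.

\subsection*{The forcing}

The first step is $\Add(\kappa,T\times\omega)$. We view its generic as a function $g:T\to X$. For $t\in T$ let $\hat t$ be the sequence of the same length as $t$ given by
$$\hat t(\xi)=g(t\res\xi)+t(\xi),$$
and let $C=\{\hat t: t\in T\}$. The map $t\mapsto\hat t$ commutes with restriction. It is injective, because $t$ can be recovered from $\hat t$ and $g$ by recursion. Hence $C$ is a copy of the tree $T$, and
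\begin{equation}\label{succ}
\{y\in X:\hat t^\frown y\in C\}=g(t)+\Delta .
\end{equation}

The second step makes $C$ definable. For $s\in{}^{<\mu}X$ and $\beta<\kappa$, let $s|\beta$ be the pair consisting of $\beta$ and the sequence obtained from $s$ by restricting each function $s(\xi)(n)$ to $\beta$. We call $\beta$ the \emph{height} of $s|\beta$. The set $H$ of all such pairs has size $\kappa$ and is the same in all ${<}\kappa$-closed extensions of $V$.

In $V[g]$, let $Q_1$ consist of the triples $(\delta,w,F)$ where $\delta<\kappa$, $w$ is a set of fewer than $\kappa$ elements of $H$ of height less than $\delta$, and $F\subseteq C$ has size less than $\kappa$. A triple $(\delta',w',F')$ extends $(\delta,w,F)$ if
\begin{itemize}
\item $\delta'\ge\delta$ and $F'\supseteq F$,
\item $w$ is the set of elements of $w'$ of height less than $\delta$, and
\item $s|\beta\notin w'$ whenever $s\in F$ and $\delta\le\beta<\kappa$.
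\end{itemize}
Let $Q$ be the product of $\kappa^+$ copies of $Q_1$ with supports of size less than $\kappa$. It is ${<}\kappa$-closed. There are only $\kappa$ pairs $(\delta,w)$, and two conditions of $Q_1$ with the same pair are compatible. So $Q$ has the $\kappa^+$-chain condition by the $\Delta$-system lemma.

Let $\BB$ be the Boolean completion of $\Add(\kappa,T\times\omega)*\dot Q$, and let $G$ be generic for $\BB$. The iteration is ${<}\kappa$-closed and has the $\kappa^+$-chain condition. Consequently all cardinals are preserved, and every sequence in $V[G]$ of fewer than $\kappa$ elements of $V$ belongs to $V$. For $\nu<\kappa^+$, let $z_\nu\subseteq H$ be the union of the sets $w$ occurring in the generic at coordinate $\nu$, and put $z=\langle z_\nu:\nu<\kappa^+\rangle$.

\begin{lem}\label{coding}
In $V[G]$, a sequence $s\in{}^{<\mu}X$ belongs to $C$ if and only if
\begin{equation}\label{test}
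\forall\nu<\kappa^+\ \exists\delta<\kappa\ \forall\beta\in[\delta,\kappa)\ \ s|\beta\notin z_\nu .
\end{equation}
\end{lem}
\prf If $s\in C$, then for each $\nu$ it is dense to put $s$ into the set $F$ at coordinate $\nu$. This gives (\ref{test}).

Suppose $s\notin C$. The sequence $s$ is coded by a subset of $\kappa$. By the chain condition, it lies in the extension $W$ of $V[g]$ by the coordinates below some $\nu<\kappa^+$. Coordinate $\nu$ is $Q_1$-generic over $W$. Let $(\delta,w,F)\in Q_1$. Since $s\notin F$ and $|F|<\kappa$, all sufficiently large $\beta\in[\delta,\kappa)$ satisfy $s|\beta\ne s'|\beta$ for every $s'\in F$. For such $\beta$, the triple $(\beta+1,w\cup\{s|\beta\},F)$ extends $(\delta,w,F)$. By genericity over $W$, we have $s|\beta\in z_\nu$ for unboundedly many $\beta$. \qed

\subsection*{The model}

\begin{deff}
A {\bf support} is a set $S\subseteq T$ in $V$ which has size at most $\lambda$, is closed under initial segments, and has no {\bf branch}. A branch of $S$ is a function $b:\mu\to\Delta$ with $b\res\xi\in S$ for all $\xi<\mu$.

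For a support $S$, let $\BB_S$ be the complete subalgebra of $\BB$ generated by the Boolean values
$$\|h\in\dot z_\nu\|\quad(h\in H,\ \nu<\kappa^+),\qquad
\|\dot g(t)(n)(\beta)=1\|\quad(t\in S,\ n<\omega,\ \beta<\kappa).$$
Put $W_S=V[G\cap\BB_S]$. This is a model of $\ZFC$ containing $z$ and $g\res S$. Finally, let
$$M=\bigcup\,\{H(\lambda^+)^{W_S}: S\text{ is a support}\},$$
and let $\dot M$ be the canonical name for this set.
\end{deff}

Since $\mu$ is regular, a union of fewer than $\mu$ supports is a support. In particular the union defining $M$ is directed. The initial segments of any one node of $T$ form a support, so $g(t)$ and $\hat t$ are in $M$ for all $t\in T$. Also $z$, $\Gamma$, $H$, $\mu$, $\lambda$ and $V_\alpha$ are in $M$.

All further analysis of $M$ uses one family of automorphisms. Let $S$ be a support and $u\in\Delta$. For $t\in T$ define $t^u$, of the same length as $t$, by
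$$t^u(\xi)=\begin{cases}t(\xi)&\text{if }t\res\xi\in S,\\ t(\xi)+u&\text{otherwise.}\end{cases}$$
The support $S$ will be clear from the context. The map $t\mapsto t^u$ commutes with restriction. It fixes the nodes of $S$ and the minimal nodes of $T\setminus S$, so $t^u\in S$ if and only if $t\in S$. It follows that it is an involution, and hence an automorphism of the tree $T$. In particular, if $S'$ is a support then so is $(S')^u=\{t^u:t\in S'\}$.

\begin{lem}\label{auto}
For each support $S$ and each $u\in\Delta$ there is an automorphism $\pi_u$ of $\BB$ such that:
\begin{itemize}
\item[(i)] $\pi_u$ is the identity on $\BB_S$;
\item[(ii)] $\Vdash\pi_u(\dot g(t))=\dot g(t^u)+u$ for all $t\in T\setminus S$;
\item[(iii)] $\pi_u$ maps $\BB_{S'}$ onto $\BB_{(S')^u}$ for every support $S'$, and $\Vdash\pi_u\dot M=\dot M$.
\end{itemize}
\end{lem}
\prf Define $g^u(t)=g(t)$ for $t\in S$, and $g^u(t)=g(t^u)+u$ for $t\notin S$. The transformation $g\mapsto g^u$ permutes coordinates and flips bits according to a rule in $V$. It is therefore induced by an automorphism of $\Add(\kappa,T\times\omega)$.

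Whether or not $t\res\xi\in S$, we have
$$g^u(t\res\xi)+t(\xi)=g(t^u\res\xi)+t^u(\xi).$$
So the sequence $\hat t$ computed from $g^u$ is the sequence $\widehat{t^u}$ computed from $g$. Thus $g$ and $g^u$ give the same set $C$, and hence the same partial order $Q$. The automorphism therefore extends to the iteration, by $(p,\dot q)\mapsto(\pi_up,\pi_u\dot q)$, and from there to $\BB$. Its effect on a generic is to replace $g$ by $g^u$ and to leave the generic for $Q$, and so $z$, as it is.

This gives (i) and (ii). Moreover, the generators of $\BB_{S'}$ are sent to those of $\BB_{(S')^u}$, up to taking complements. Since $S'\mapsto(S')^u$ permutes the supports, (iii) follows. \qed

The next lemma is the place where (\ref{konig}) is used. It says that $\lambda$ many supports can be moved so far apart that their union is again a support.

\begin{lem}\label{apart}
Work in $V$. Let $S$ be a support and let $\mathcal A$ be a set of at most $\lambda$ supports. There is a set $U\subseteq\Delta$ of size $\lambda$ such that, for every $U'\subseteq U$ and every family $\langle S_u:u\in U'\rangle$ of members of $\mathcal A$,
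$$S^*=S\cup\bigcup_{u\in U'}(S_u)^u$$
is a support.
\end{lem}
\prf Let $E$ be the subgroup of $\Delta$ generated by all entries of all nodes in $\bigcup\mathcal A$. Then $|E|\le\lambda$. By (\ref{konig}) there is a set $U$ of $\lambda$ elements of $\Delta$ that lie in pairwise distinct cosets of $E$.

Clearly $S^*$ has size at most $\lambda$ and is closed under initial segments. Suppose that $b$ is a branch of $S^*$. As $S$ has no branch, there is $\xi<\mu$ with $b\res\xi\notin S$. Let $\xi<\eta<\mu$. Then $b\res\eta=t^u$ for some $u\in U'$ and $t\in S_u$. Since $t\res\xi\notin S$, we get
$$b(\xi)=t(\xi)+u\in E+u .$$
So $u$ is determined by $b(\xi)$ and does not depend on $\eta$. But then $b$ is a branch of the support $(S_u)^u$, which is impossible. \qed

\begin{lem}\label{collection}
$M$ satisfies Collection.
\end{lem}
\prf Every non-empty element of $M$ is the range of a function on $\lambda$ that belongs to $M$. So it suffices to treat the case
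$$M\models\forall i<\lambda\ \exists y\ \psi(i,y,c),$$
where $c\in M$. Choose a support $S$ and a $\BB_S$-name $\dot c$ for $c$ with $\Vdash\dot c\in\dot M$. Put
$$e=\|\dot M\models\forall i<\lambda\ \exists y\ \psi(i,y,\dot c)\|,$$
so that $e\in G$. All automorphisms below are taken with respect to $S$. By Lemma \ref{auto} they fix $e$.

We work in $V$. For each $i<\lambda$, choose an antichain $A_i\subseteq\BB$ with supremum $e$, and for each $q\in A_i$ a support $S_{i,q}$ and a $\BB_{S_{i,q}}$-name $\dot y_{i,q}$, such that
\begin{equation}\label{witness}
q\Vdash\ \dot y_{i,q}\in\dot M\ \wedge\ \dot M\models\psi(i,\dot y_{i,q},\dot c).
\end{equation}
By the chain condition $|A_i|\le\kappa$, so there are at most $\lambda$ supports $S_{i,q}$ in all. Let $U$ be given by Lemma \ref{apart} for $S$ and these supports. Pick pairwise distinct elements $u(i,\zeta)\in U$ for $i<\lambda$ and $\zeta<\kappa^+$.

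Fix $i$. We choose conditions $q(i,\zeta)\in A_i$ by recursion on $\zeta$, writing
$$r(i,\zeta)=\pi_{u(i,\zeta)}(q(i,\zeta))\le e .$$
If $\bigvee_{\eta<\zeta}r(i,\eta)=e$, we stop and set $\zeta_i=\zeta$. Otherwise, note that the image of $A_i$ under $\pi_{u(i,\zeta)}$ still has supremum $e$. So we can choose $q(i,\zeta)$ with $r(i,\zeta)\not\le\bigvee_{\eta<\zeta}r(i,\eta)$. By the chain condition, $\BB$ has no strictly increasing sequence of length $\kappa^+$. The recursion therefore stops at some $\zeta_i<\kappa^+$, and
\begin{equation}\label{cover}
\bigvee_{\zeta<\zeta_i}r(i,\zeta)=e .
\end{equation}

By the choice of $U$, the set
$$S^*=S\cup\bigcup\,\{(S_{i,q(i,\zeta)})^{u(i,\zeta)}: i<\lambda,\ \zeta<\zeta_i\}$$
is a support. Let $\dot x_{i,\zeta}=\pi_{u(i,\zeta)}(\dot y_{i,q(i,\zeta)})$. By Lemma \ref{auto}(iii) this is a $\BB_{S^*}$-name. Applying $\pi_{u(i,\zeta)}$ to (\ref{witness}) gives
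\begin{equation}\label{moved}
r(i,\zeta)\Vdash\ \dot x_{i,\zeta}\in\dot M\ \wedge\ \dot M\models\psi(i,\dot x_{i,\zeta},\dot c).
\end{equation}

Now return to $V[G]$. The family of names $\dot x_{i,\zeta}$ is in $V$, so the family of their values is in $W_{S^*}$. Let $B$ be the set of those values that belong to $H(\lambda^+)^{W_{S^*}}$. Then $B\in H(\lambda^+)^{W_{S^*}}\subseteq M$. Given $i<\lambda$, by (\ref{cover}) there is $\zeta<\zeta_i$ with $r(i,\zeta)\in G$. By (\ref{moved}) the value $x$ of $\dot x_{i,\zeta}$ is in $M$, and $M\models\psi(i,x,c)$. Since $W_{S^*}$ and $V[G]$ have the same cardinals, $x\in B$. \qed

\begin{lem}\label{model}
$M$ is a transitive model of $\ZFCm$ and of $\DC_\delta$ for every $\delta<\mu$.
\end{lem}
\prf $M$ is a directed union of transitive models of $\ZFCm$. Hence it satisfies Extensionality, Pair, Union, Infinity, Set Induction, $\Delta_0$-Separation and $\WO$, and it is closed under finite Cartesian products. Collection is Lemma \ref{collection}.

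For Separation we show, by induction on $\psi$, that $\{\vec x\in a^n:M\models\psi(\vec x)\}\in M$ for all $a\in M$. Atomic formulae and connectives are handled by $\Delta_0$-Separation. Let $\psi$ be $\exists y\,\chi(\vec x,y)$. Apply Collection to the formula $\chi(\vec x,y)\vee\neg\psi(\vec x)$. This gives $b\in M$ with $a\subseteq b$ such that $b$ contains a witness for each $\vec x\in a^n$ that has one. By the induction hypothesis, the set defined by $\chi$ on $b^{n+1}$ is in $M$, and the required set is obtained from it by $\Delta_0$-Separation. Parameters are treated as further variables.

Next let $\langle y_\xi:\xi<\delta\rangle\in V[G]$ be a sequence of elements of $M$, where $\delta<\mu$. For each $\xi$ choose a support $S_\xi$ and a $\BB_{S_\xi}$-name for $y_\xi$. The sequence of these supports and names is in $V$, and $S=\bigcup_{\xi<\delta}S_\xi$ is a support. So $\langle y_\xi:\xi<\delta\rangle\in H(\lambda^+)^{W_S}$. Thus $M$ is closed under $\delta$-sequences in $V[G]$, and $\DC_\delta$ in $M$ follows from choice in $V[G]$. \qed

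\begin{lem}\label{nobranch}
There is no sequence $s\in M$ of length $\mu$ with $s\res\xi\in C$ for all $\xi<\mu$.
\end{lem}
\prf Suppose that $s\in W_S$ is such a sequence. Since $t\mapsto\hat t$ is an isomorphism of trees, there is $b:\mu\to\Delta$ with $s\res\xi=\widehat{b\res\xi}$ for all $\xi<\mu$. As $\mu<\kappa$, we have $b\in V$, so $b$ is not a branch of $S$. Let $\xi$ be least with $t=b\res\xi\notin S$. Then
$$g(t)=s(\xi)+b(\xi)\in W_S .$$
Choose a $\BB_S$-name $\dot y$ and a condition $q\in G$ with $q\Vdash\dot y=\dot g(t)$. By the minimality of $t$, we have $t^u=t$ for every $u\in\Delta$. So Lemma \ref{auto} yields
$$\pi_u(q)\Vdash\dot y=\dot g(t)+u .$$
The conditions $\pi_u(q)$, for $u\in\Delta$, are therefore pairwise incompatible. This contradicts the $\kappa^+$-chain condition. \qed

\medskip\noindent{\bf Proof of Theorem \ref{main}}: Let $p=(\kappa,H,z,\Gamma)\in M$. Let $\varphi(s,a,p)$ say that there is $y:\omega\to{}^\kappa2$ such that
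\begin{itemize}
\item the sequence $s^\frown y$ satisfies (\ref{test}), with $\kappa^+$ read as $\mathrm{dom}(z)$, and
\item $a=\langle y(n)+\Gamma:n<\omega\rangle$.
\end{itemize}
This can be written as a $\Sigma_1$ formula that does not depend on $\alpha$ or $\mu$. Let $\theta$ be $\PDC(\varphi)$. Part (i) is Lemma \ref{provable}. In view of Lemma \ref{model}, it remains to show that $\theta$ fails in $M$ for $p$ and $\mu$.

Let $t\in T$. By Lemma \ref{coding} and (\ref{succ}), the only $a$ with $M\models\varphi(\hat t,a,p)$ is
$$a_t=\langle g(t)(n)+\Gamma:n<\omega\rangle .$$
This sequence does satisfy the formula in $M$, with witness $g(t)$, and its terms are non-empty. Every $\omega$-sequence from $\Gamma$ in $V[G]$ belongs to $\Delta$, so
$$\prod_{n<\omega}a_t(n)=g(t)+\Delta .$$
It follows by induction on length that every chain in $M$ of length less than $\mu$ is of the form $\hat t$. The successor step uses the last equation and (\ref{succ}). The limit step uses the fact that every sequence from $\Delta$ of length less than $\mu$ is in $V$, and hence in $T$.

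So the hypothesis of $\PDC(\varphi)$ holds in $M$. A chain of length $\mu$ in $M$ would have all its proper initial segments in $C$, and Lemma \ref{nobranch} rules this out. \qed

\section{Some applications}

\begin{cor}\label{noncons}
Assume that $\ZFC$ is consistent. Then $\GAC$ is not conservative, even for $\Pi_3$ sentences, over any of
$$\KP+\AC,\qquad \KP+\WO,\qquad \ZFCm,\qquad \ZFCm+\DC_\omega+\text{``$V_{\omega_1}$ exists''},$$
nor over any theory that lies between the first and the last.
\end{cor}
\prf Apply Theorem \ref{main} with $\mu=\omega_1$ and $\alpha=\omega_1+1$. \qed

Since $\alpha$ is arbitrary, one may also add to the last theory any statement of the form ``some $V_\beta$ exists and satisfies $\psi$'' that is consistent with $\ZFC$. For instance, measurable cardinals do not restore conservativity.

For $\Pi_2$ sentences a standard inner model argument does give conservativity. We include it to show how little room there is for lowering the complexity of $\theta$.

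\begin{lem}
Let $T$ be $\KP+\WO$ or $\ZFCm$. Every $\Pi_2$ sentence of the language $\{\in\}$ that is provable in $T+\GAC$ is provable in $T$.
\end{lem}
\prf Let the sentence be $\forall x\,\exists y\,\psi(x,y)$ with $\psi$ in $\Delta_0$, and argue in $T$. Given $x$, choose a bijection $w$ from an ordinal onto the transitive closure of $\{x\}$. The class $L(w)$ of sets constructible over the transitive closure of $\{w\}$ contains $x$. It satisfies $T$ and has a well-ordering that is $\Delta_1$ in the parameter $w$ (see \cite[II.5]{barwise} and \cite[Chapter 13]{jech} for the constructions). Interpreting $\mathsf R$ by least elements makes $L(w)$ satisfy $T+\GAC$. So there is $y\in L(w)$ with $\psi(x,y)$ in $L(w)$, and $\psi$ is absolute. \qed

The theorem also transfers to class theories. Let $\mathbf{GB}^-$ be G\"odel-Bernays class theory without Power Set, formulated with Collection and with $\WO$ for sets.

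\begin{cor}
If $\ZFC$ is consistent, then the existence of a class choice function for all non-empty sets is not conservative over $\mathbf{GB}^-$ for sentences about sets.
\end{cor}
\prf With such a class, $\mathbf{GB}^-$ proves $\theta$ by the argument of Lemma \ref{provable}. The model $M$, with its definable classes, satisfies $\mathbf{GB}^-+\neg\theta$. \qed

\section{Related work and questions}

Taken together, Corollary \ref{noncons} and Glazer's theorem \cite{glazer} show that the conservativity of global choice over $\ZFC$ is lost when either Power Set or Replacement is removed. The obstructions are different. In Glazer's model, global choice would contradict a definable cardinality relation between classes. In ours, it would produce a set, namely a branch through a definable tree. Since the obstruction is a single sentence, no model elementarily equivalent to $M$ can be expanded to a model of $\KP+\GAC$, and this includes the ill-founded ones.

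We have not settled the following questions.

\begin{enumerate}
\item The factors $a_t(n)$ have size $\lambda$, and this is essential for (\ref{konig}). Is $\GAC$ conservative over $\ZFCm$ plus ``every set is countable''? Is it conservative over $\ZFCm$ for sentences of second order arithmetic?
\item Is a global choice function for two-element sets conservative over $\ZFCm$?
\item Extend Definition \ref{pdc} to arbitrary formulae and to products over arbitrary index sets. The resulting scheme is provable in $\ZFCm+\GAC$, as in Lemma \ref{provable}. Does it axiomatize over $\ZFCm$ all consequences of $\GAC$ in the language $\{\in\}$?
\end{enumerate}

\end{document}
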